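# Localization of the full connection morphism of an attractor–repeller pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sánchez-Gabites factored the connection homomorphism of an attractor–repeller pair into emission, localization and reception maps, for maps of manifolds and field coefficients. We prove a canonical factorization of the whole connection morphism in the derived category. It holds on every locally compact metric space and with arbitrary local coefficients. It contains the earlier theorem, holds over $\mathbb Z$, and determines the Conley index of the total invariant set together with its automorphism. We deduce sharp lower bounds on the cohomology of the space of connecting orbits. We also determine exactly which finite-dimensional spaces of connecting orbits are compatible with a given connection homomorphism between hyperbolic fixed points.

## 1. Introduction

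Throughout, $f:X\to X$ is a continuous map of a locally compact metric space, $S$ is an isolated invariant set, and $(A,R)$ is an attractor–repeller decomposition of $S$. The three Conley indices fit into a long exact sequence with a connection homomorphism $\Gamma$.

### 1.1 Known results

McCord [Mc] proved that, for flows, $\Gamma$ is additive over separated families of connecting orbits, and computed it for transverse connections. For Morse–Smale flows, Franks [Fr] and Cornea [Co] related attaching maps to framed connecting manifolds. The strongest dynamical description of $\Gamma$ that I know for general invariant sets is the following.

**Theorem (Sánchez-Gabites [SG]).** *Let $X$ be a smooth or triangulable manifold, and use field coefficients. Let $(N_R,L_R)$ be a sufficiently small filtration pair for $R$, and put $F=W^u_{\rm loc}\cap L_R$. Up to isomorphisms induced by shift equivalences, $\Gamma$ is the composite*
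$$CH_{q+1}(R)\to \check H_q(F)\to \check H_q(F,F\setminus S)\to CH_q(A)\tag{1}$$
*of an emission map, the natural map, and a reception map.*

When $F$ is a manifold, this bounds the cohomology of $F\cap S$ from below. Integer coefficients are allowed in [SG] only under an extra algebraic hypothesis. Two examples show the limits of (1).

*Example 1: there is no integral version of (1) in general.* Let $\varphi$ be the time-one map of $\dot x=x(1-x)/(1+x^2)$, and let $f(z,x)=(z^2,\varphi(x))$ on $S^1\times\mathbb R$. Take $R=S^1\times 0$, $A=S^1\times 1$ and $S=S^1\times[0,1]$. The index of $S$ is trivial, so in integral cohomology $\Gamma:CH^1(A)\to CH^2(R)$ is an isomorphism $\mathbb Z[\frac12]\to\mathbb Z[\frac12]$. For arbitrarily small product pairs, $F$ consists of two annuli, and $\Gamma$ cannot factor through $H^1(F)=\mathbb Z^2$.

*Example 2: $\Gamma$ does not determine the index of $S$.* Let $S$ consist of two planar saddles with positive eigenvalues and one transverse heteroclinic orbit. Then $\Gamma=0$ for degree reasons. Yet the index automorphism of $S$ is a $2\times2$ Jordan block, while that of $A\cup R$ is the identity.

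The information missed in Example 2 has been studied algebraically, through Richeson's connection matrix pairs [Ri] and Vandervorst's recent connection matrices over $\mathbb Z[z]$ [Va]; see also [CV]. These methods detect the existence of connecting orbits. Here we localize that information on the connecting orbits.

### 1.2 New results

We use sheaf (Čech) cohomology, so arrows run opposite to (1). Write $\mathsf C(\cdot)$ and $\mathsf C_c(\cdot)$ for the complexes that compute cohomology and compactly supported cohomology. Let $\Bbbk$ be a nonzero commutative ring, $\Lambda=\Bbbk[t^{\pm1}]$ and $\mathbb T=\mathbb R/\mathbb Z$.

For an isolated invariant set $K$ with filtration pair $(N,L)$ and index map $\bar f$, the Conley index is the $\Lambda$-module
$$CH^q(K)=\varinjlim\big(\tilde H^q(N/L;\Bbbk),\bar f^*\big),$$
on which $t$ acts by the index automorphism $\phi_K^q$. Under the hypotheses of [SG] it is dual to $CH_q(K)$.

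The following objects are constructed in §2. None depends on a filtration pair.

- $W_K$ is the space of full orbits that converge to $K$ in backward time, $g$ is the shift, and $\hat K\subset W_K$ is the set of full orbits in $K$.
- $T_K\supset\mathbf K$ are the mapping tori of $g$ on $W_K\supset\hat K$.
- $\mathcal F=(W_R\setminus\hat R)/g$ is the compact space of orbits that leave $R$.
- $\mathcal M\subset\mathcal F$ is the compact **space of connecting orbits** in $S$. The class of its natural $\mathbb Z$-covering is $\theta\in H^1(\mathcal M;\mathbb Z)$.

The space $T_A$ is closed in $T_S$, with complement $T_R$. So a locally constant sheaf $V$ on $T_S$ gives a distinguished triangle
$$\mathsf C_c(T_R;V)\to \mathsf C_c(T_S;V)\to \mathsf C_c(T_A;V)\xrightarrow{\ \Gamma_V\ }\mathsf C_c(T_R;V)[1].\tag{2}$$
Every $\Lambda$-module defines such a sheaf. For $V=\Lambda$ one has $H_c^{q+1}(T_K;\Lambda)=CH^q(K)$, and $\Gamma_\Lambda$ induces $\Gamma$ on cohomology. We call $\Gamma_\Lambda$ the *full connection morphism*.

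**Theorem A.** *For every locally constant sheaf $V$ of modules over any ring, $\Gamma_V$ is equal, in the derived category, to a canonical composite*
$$\mathsf C_c(T_A;V)\xrightarrow{\ \Omega\ }\mathsf C(\mathcal F,\mathcal F\setminus\mathcal M;V)\xrightarrow{\ \tau\ }\mathsf C(\mathcal F;V)\xrightarrow{\ \partial\ }\mathsf C_c(T_R;V)[1],$$
*natural in $V$. The emission $\partial$ depends only on $W_R$ and $g$. The map $\tau$ forgets supports. The reception $\Omega$ extends a class uniquely to one supported on the stable set of $A$, and restricts it to $\mathcal F$.*

*In particular, $CH^q(S)$ is isomorphic as a $\Lambda$-module to the $q$-th cohomology of the cone of $\partial\tau\Omega$ for $V=\Lambda$.*

There is no manifold, finiteness, coefficient or smallness hypothesis. Formula (1) is recovered by restricting to one fibre of the mapping torus (§3.3).

**Theorem B.** *Let $\Bbbk$ be a field, and suppose all $CH^q(A)$ and $CH^q(R)$ are finite-dimensional. For $0\ne P\in\Bbbk[t]$ put $V=\Lambda/(P)$ and*
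$$\Delta_q(P)=\dim\ker P(\phi^q_A)+\dim\ker P(\phi^q_R)-\dim\ker P(\phi^q_S).$$

1. *$\Delta_q(P)$ equals the rank of $\partial\tau\Omega$ on $H^q_c(T_A;V)$. These ranks, with $\phi_A$ and $\phi_R$, therefore determine the rational canonical form of $\phi_S$.*
2. *Suppose $W_R$ is a $d$-manifold near the connecting orbits, and let $o$ be the orientation system of $\mathcal F$ along $\mathcal M$. Then $\dim H^{d-q}(\mathcal M;V^*\otimes o)\ge\Delta_q(P)$. In particular $\mathcal M$ has at least $\Delta_d(t-\lambda)$ components for each $\lambda\ne0$.*

In Example 2 we get $\Delta_1(t-1)=1$, the exact number of connecting orbits.

The next bound needs no manifold hypothesis. In §4 we make $H_c^*(T_K)$ a module over $H^*(\mathbf K)$ and define endpoint maps $\epsilon_A:H^*(\mathbf A)\to H^*(\mathcal M)$ and $\epsilon_R:H^*(\mathbf R)\to H^*(\mathcal M)$.

**Theorem C.** *For a locally constant sheaf $V$ of $\Bbbk$-modules there is a bilinear product*
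$$H^q_c(T_A;V)\times H^k(\mathcal M;\Bbbk)\to H_c^{q+k+1}(T_R;V),\qquad (a,u)\mapsto a\bullet u,$$
*such that, for $v\in H^i(\mathbf A;\Bbbk)$ and $w\in H^j(\mathbf R;\Bbbk)$,*
$$\Gamma_V(a\smile v)\smile w=a\bullet(\epsilon_Av\smile\epsilon_Rw).\tag{3}$$
*Hence, over a field, $\dim H^k(\mathcal M;\Bbbk)$ is at least the dimension of the span of the operators $a\mapsto\Gamma_V(a\smile v)\smile w$ with $i+j=k$. There are systems in which equality holds for every $k$, the total rank of $\Gamma$ is one, and the total Betti number of $\mathcal M$ is arbitrarily large.*

The question motivating [SG] is what $\Gamma$ says about the connecting orbits. We answer it completely in two settings. Say that $(Q,\vartheta)$ *occurs* in a system if $(\mathcal M,\theta)\cong(Q,\vartheta)$.

**Theorem D.** *Let $Q\neq\emptyset$ be compact and metrizable, and let $\vartheta\in H^1(Q;\mathbb Z)$.*

1. *$(Q,\vartheta)$ occurs in some system with $\Gamma\ne0$ if and only if $\vartheta\neq0$. Whenever $\Gamma\ne0$, some component of $S$ meets both $A$ and $R$.*
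2. *Let $\dim Q<\infty$, $\Bbbk=\mathbb Z$ and $m\in\mathbb Z$. The following are equivalent.*
   - *(a) $(Q,\vartheta)$ occurs in a system where, for some $n$, $CH^n(A)\cong CH^{n+1}(R)\cong\mathbb Z$, $CH^{n+2}(R)=0$, and $\Gamma$ is multiplication by $\pm m$ on $CH^n(A)$.*
   - *(b) Some homomorphism $\chi:H^1(Q;\mathbb Z)\to\mathbb Z$ has $\chi(\vartheta)=m$.*
   - *(c) For every $n\ge\max(3,2\dim Q+1)$, $(Q,\vartheta)$ occurs for a $C^\infty$ diffeomorphism of $\mathbb R^{2n+1}$, with $A$ and $R$ hyperbolic fixed points of unstable dimensions $n$ and $n+1$, and $\Gamma=\pm m$.*

For example, let $Q$ be the product of the dyadic and triadic solenoids, with $\vartheta=(1,1)\in\mathbb Z[\frac12]\oplus\mathbb Z[\frac13]$. This class is nonzero over every field, but (b) forces $m=0$. In the other direction, taking $Q$ to be the pseudo-circle gives a diffeomorphism for which $\Gamma$ is an isomorphism and $S$ contains no arc.

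**Borrowed ideas.** The emission–reception scheme is from [SG]. The space $W_K$ is due to Robbin and Salamon [RS]; see [HRS] for noninvertible maps. Mapping tori were used in Conley theory by Floer [F2] and Weilandt [We], and module structures by Floer [F1]. Lemma 5 is analogous to hyperbolic localization [Bd].

## 2. Preliminaries

### 2.1 Quoted facts

From [FR] (see also [SG, §§3, 6, 7]) we use the following.

- For a filtration pair $(N,L)$ of $K$, the set $N\setminus L$ is a neighbourhood of $K$ whose closure has maximal invariant set $K$.
- The index map of $N/L$ is $\bar f(x)=f(x)$ if $x,f(x)\in N\setminus L$, and $\bar f(x)=*$ otherwise. It is continuous, and $\bar f^{-1}(*)$ is a neighbourhood of $*$.
- There are compact sets $N_0\supset N_1\supset N_2$ such that $(N_0,N_2)$, $(N_1,N_2)$ and $(N_0,N_1)$ are filtration pairs for $S$, $A$ and $R$. The last two index maps are the restriction and the quotient of the first.

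The attractor–repeller sequence is the direct limit of the reduced cohomology sequence of $(N_0/N_2,N_1/N_2)$.

For locally compact Hausdorff spaces and locally constant coefficients we use excision and these standard facts [Br, Ch. II; KS, Ch. II].

- **(S1)** A closed set $Z'\subset Z$ gives a natural triangle $\mathsf C_c(Z\setminus Z')\to\mathsf C_c(Z)\to\mathsf C_c(Z')\xrightarrow{\delta}\mathsf C_c(Z\setminus Z')[1]$.
- **(S2)** $H_c^*(Z)=\varinjlim H^*(Z,Z\setminus B)$ over compact $B$. The cohomology of a compact set is the direct limit over its neighbourhoods. With constant coefficients, cohomology turns inverse limits of compact pairs into direct limits.
- **(S3)** Restriction to a deformation retract is an isomorphism on $H^*$. Consequently $H_c^*(Q\times[0,\infty))=0$ for compact $Q$.

### 2.2 Unstable spaces

Let $W_K$ be the set of orbits $x=(x_n)_{n\in\mathbb Z}$ of $f$ with $\operatorname{dist}(x_n,K)\to0$ as $n\to-\infty$, and put $(gx)_n=x_{n+1}$. Let $O$ be a relatively compact neighbourhood of $K$ with $\operatorname{Inv}\overline O=K$. Give
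$$W(O,m)=\{\text{orbits }x: x_n\in O\text{ for all }n\le m\}$$
the product topology, and give $W_K=\bigcup_m W(O,m)$ the direct limit topology.

If $O'$ is another such neighbourhood, compactness gives $k$ such that every orbit segment $x_{-k},\dots,x_k$ in $O$ has $x_0\in O'$. Thus $W(O,m)\subset W(O',m-k)$. This shows that $W(O,m)\subset W_K$ and that the topology is independent of $O$. The shift $g$ is a homeomorphism.

**Lemma 1.** *$W_K$ is locally compact and metrizable, and its one-point compactification is $W_K^+=\varprojlim(N/L,\bar f)$. The space $W_A$ is closed in $W_S$ with complement $W_R$. Moreover $H_c^*(W_K;\Bbbk)=CH^*(K)$ with $t=g^*$, and the sequence (S1) for $W_A\subset W_S$ is the attractor–repeller sequence.*

*Proof.* For $x\in W_K$, put $\bar x_n=x_n$ if $x_k\in N\setminus L$ for all $k\le n$, and $\bar x_n=*$ otherwise. The map $x\mapsto\bar x$ takes $W(N\setminus L,m)$ homeomorphically onto the open set $\{\bar x_m\ne*\}$ of the inverse limit. Indeed, both are copies of the space of backward orbits $(x_n)_{n\le m}$ in $N\setminus L$. These open sets cover everything except the constant sequence $*$. This proves the first claim.

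Now use $(N_0,N_2)$. Then $W_A^+$ is the closed subspace $\varprojlim N_1/N_2$. Its complement is the union of the open sets $\{\bar x_m\notin N_1/N_2\}=W(N_0\setminus N_1,m)$, which is $W_R$. The remaining claims follow from (S2). ∎

A *clock* for $K$ is a continuous function $h:W_K^+\to[-\infty,\infty]$ with
$$h\circ g=h+1,\qquad h^{-1}(-\infty)=\hat K,\qquad h^{-1}(+\infty)=\{*\}.$$

**Lemma 2.** *Clocks exist.*

*Proof.* Choose a continuous $\rho:N/L\to[0,1]$ with $\rho(*)=1$ and $\rho=0$ off $\bar f^{-1}(*)$. If $\rho(\bar x_n)>0$, then $\bar x_k=*$ for all $k>n$. Put
$$h(x)=\sum_{n\le0}\rho(\bar x_n)-\sum_{n>0}\big(1-\rho(\bar x_n)\big).$$
At most one of the two sums is nonzero. The truncation of $h$ to $[-m,m]$ equals $\sum_{-m<n\le m}\rho(\bar x_n)-m$, so $h$ is continuous. Clearly $h\circ g=h+1$. Finally, $h=-\infty$ exactly when no $\bar x_n$ is $*$, and $h=+\infty$ exactly when all are. ∎

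### 2.3 Mapping tori

Let $T_K=(W_K\times\mathbb R)/\big((x,s+1)\sim(gx,s)\big)$. It carries the flow $\psi^r[x,s]=[x,s+r]$ and the projection $p:T_K\to\mathbb T$.

A clock gives a continuous function
$$\eta:T_K\to[-\infty,\infty),\qquad \eta[x,s]=h(x)+s.$$
It satisfies $\eta\circ\psi^r=\eta+r$ and $\eta^{-1}(-\infty)=\mathbf K$. Each set $\{\eta\le c\}$ is compact, because it is closed and lies in the image of $\{h\le c\}\times[0,1]$.

The map $x\mapsto[x,-h(x)]$ identifies $(W_K\setminus\hat K)/g$ with the compact set $\eta^{-1}(0)$. The flow identifies $T_K\setminus\mathbf K$ with $\eta^{-1}(0)\times\mathbb R$.

For $K=R$ this embeds $\mathcal F$ in $T_R$, and coefficients on $\mathcal F$ are obtained by restriction. Put $C=\hat S\setminus(\hat A\cup\hat R)$. Since $\hat S\cap W_A=\hat A$, we have
$$\mathcal M:=C/g=\mathcal F\cap\mathbf S.$$
The class $\theta$ is represented by $h\bmod 1=-p:\mathcal M\to\mathbb T$. It is independent of $h$, since two clocks differ by a continuous function on $\mathcal F$.

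Let $\pi:W_K\times\mathbb R\to T_K$ be the covering map. The sheaf $\pi_!\Bbbk$ is locally constant, with stalks free of rank one over $\Lambda$. Here $t$ acts by pull-back along $(x,s)\mapsto(gx,s-1)$. To a $\Lambda$-module $V$ we associate the sheaf $\pi_!\Bbbk\otimes_\Lambda V$, again written $V$. This is an exact functor, and these sheaves are pulled back from $\mathbb T$.

**Lemma 3.** *$H_c^{q+1}(T_K;\Lambda)\cong CH^q(K)$ as $\Lambda$-modules, and $\Gamma_\Lambda$ induces $\Gamma$. If $P\in\Lambda$ is not a zero divisor and $V=\Lambda/(P)$, there is an exact sequence*
$$CH^{q-1}(K)\xrightarrow{P}CH^{q-1}(K)\xrightarrow{\iota}H^q_c(T_K;V)\xrightarrow{\beta}CH^q(K)\xrightarrow{P}CH^q(K),\tag{4}$$
*and $\beta\,\Gamma_V=\pm\Gamma\beta$.*

*Proof.* We have $H_c^{q+1}(T_K;\pi_!\Bbbk)=H_c^{q+1}(W_K\times\mathbb R;\Bbbk)=H_c^q(W_K;\Bbbk)$. These identifications respect (S1) and turn $t$ into $g^*$. Apply Lemma 1. Sequence (4) is the coefficient sequence of $0\to\Lambda\xrightarrow{P}\Lambda\to V\to0$, and connecting maps commute up to sign. ∎

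## 3. The factorization

### 3.1 Two lemmas

We omit the coefficients $V$ from the notation.

**Lemma 4.** *Let $Z'\subset Z$ be closed, with connecting morphism $\delta$. Suppose $Z=D\cup Y$ with $D,Y$ closed and $D\cap Z'=\emptyset$. Put $E=D\cap Y$. Let $\partial_E$ be the connecting morphism $\mathsf C_c(E)\to\mathsf C_c(D\setminus E)[1]$, followed by extension by zero to $Z\setminus Z'$. Then*
$$\delta\circ\operatorname{res}_{Z'}=\partial_E\circ\operatorname{res}_E:\ \mathsf C_c(Y)\to\mathsf C_c(Z\setminus Z')[1].$$

*Proof.* The set $O=Z\setminus Y=D\setminus E$ is open and misses $Z'$. Write $V_J$ for $V$ restricted to $J$ and extended by zero. The exact sequence $0\to V_O\to V\to V_Y\to0$ maps to both
$$0\to V_{Z\setminus Z'}\to V\to V_{Z'}\to0\qquad\text{and}\qquad0\to V_O\to V_D\to V_E\to0.$$
By naturality, both sides equal $\mathsf C_c(Y)\to\mathsf C_c(O)[1]\to\mathsf C_c(Z\setminus Z')[1]$. ∎

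Fix clocks $h$ for $R$ and $h_S$ for $S$, with associated functions $\eta$ and $\eta_S$. In $T_S$ put
$$D=\{\eta\le0\},\qquad Y=T_S\setminus\{\eta<0\},\qquad B=Y\cap\mathbf S.$$
Then $D$ and $B$ are compact, $Y$ is closed and forward invariant, and $D\cap Y=\mathcal F$. Also
$$Y\setminus T_A\cong\mathcal F\times[0,\infty),\qquad B\setminus\mathbf A\cong\mathcal M\times[0,\infty).\tag{5}$$
The set $B$ is the stable set of $\mathbf A$ in $Y$.

**Lemma 5 (reception).** *Both natural maps*
$$\mathsf C(Y,Y\setminus B)\xrightarrow{\ j\ }\mathsf C_c(Y)\xrightarrow{\ r\ }\mathsf C_c(T_A)$$
*are quasi-isomorphisms.*

*Proof.* For $r$, use (S1), (5) and (S3).

For $j$, note that the compact sets $B_c=Y\cap\{\eta_S\le c\}$ contain $B$ and are cofinal among compact subsets of $Y$. The function $\eta_S$ is finite on $Y\setminus B$. Consider the homotopy
$$(z,s)\mapsto\psi^{\,s\max(0,\;c+1-\eta_S(z))}(z),\qquad 0\le s\le1.$$
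It preserves $Y\setminus B$ and $Y\setminus B_c$, since both are forward invariant. It deformation retracts both onto $Y\cap\{\eta_S\ge c+1\}$. By (S3) and the five lemma, $H^*(Y,Y\setminus B)\to H^*(Y,Y\setminus B_c)$ is an isomorphism. Let $c\to\infty$ and use (S2). ∎

### 3.2 Proof of Theorem A

Let $e:\mathsf C(Y,Y\setminus B)\to\mathsf C(\mathcal F,\mathcal F\setminus\mathcal M)$ be restriction. Define
$$\Omega=e\circ(rj)^{-1},\qquad \partial=\partial_{\mathcal F},$$
with $\partial_{\mathcal F}$ as in Lemma 4. The definition of $\partial$ takes place entirely in $T_R$. Forgetting supports commutes with restriction, so $\operatorname{res}_{\mathcal F}\circ j=\tau e$. Lemma 4, for $T_A\subset T_S$, gives
$$\Gamma_V\,rj=\partial\circ\operatorname{res}_{\mathcal F}\circ j=\partial\tau e.$$
By Lemma 5, $\Gamma_V=\partial\tau\Omega$. All the maps are natural in $V$.

It remains to check independence of the clock $h$; the clock $h_S$ does not enter the definitions. By comparing two clocks with a third, we may assume $\eta'>\eta$ on $T_R\setminus\mathbf R$. Put
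$$J=\{\eta\le0\le\eta'\}\cong\mathcal F\times[0,1],$$
so that $J\cap\mathbf S\cong\mathcal M\times[0,1]$. Restriction from $J$ to its two ends identifies the middle terms for the two clocks, and identifies $\tau$ with $\tau'$. Since $Y'=J\cup Y$, both $\Omega$ and $\Omega'$ are obtained by restricting
$$\mathsf C_c(T_A)\cong\mathsf C(Y',Y'\setminus B')\to\mathsf C(J,J\setminus\mathbf S).$$
By naturality of (S1), both $\partial$ and $\partial'$, preceded by restriction from $J$, equal $\mathsf C(J)\to\mathsf C_c(D\setminus J)[1]\to\mathsf C_c(T_R)[1]$. So the factorization is canonical.

Finally, by (2) the cone of $\Gamma_\Lambda$ is $\mathsf C_c(T_S;\Lambda)[1]$. Its $q$-th cohomology is $CH^q(S)$ by Lemma 3. ∎

### 3.3 Recovering formula (1)

This subsection is not used later. Assume the hypotheses of [SG] and use the pairs $(N_0,N_1)$ and $(N_1,N_2)$. The passage to other pairs is by shift equivalences, as in [SG, §7.2].

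Let $G=N_1/N_2$, and let $G'\subset G$ be the set of points that eventually reach $*$. Let $V=CH_q(A)$, with its automorphism $\phi$. The reception map in (1) is induced by an equivariant map $\check H_q(G,G')\to V$. That map is evaluation against a class $\omega\in H^q(G,G';V)$ with $\bar f^*\omega=\phi\,\omega$. This is clear for a polyhedral pair, and shift equivalences transport it to any pair. By the Wang sequence, $\omega$ extends to a class $\tilde\omega$ on the mapping torus of $(G,G')$, with coefficients twisted by $\phi$.

Let $h$ be the clock of Lemma 2 for $(N_0,N_1)$, and build $Y$ from $h-\frac12$. Take the coordinates $\bar x_n$ in $N_0/N_2$. Since $h(x)>0$ implies $\bar x_1\in G$, the formula $[x,s]\mapsto[\bar x_2,s]$, for $0\le s\le1$, maps $(Y,Y\setminus B)$ to the mapping torus of $(G,G')$. Let $b$ be the pull-back of $\tilde\omega$, and put $a=rj(b)$. Then $\Omega a=e(b)$.

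Restrict the identity $\Gamma_Va=\partial\tau\Omega a$ to the fibre $p=0$. There $b$ becomes $\phi\,\bar x_1^*\omega$. The pair $(D,\mathcal F)$ becomes $(\{h\le\frac12\},\{h=\frac12\})$, which $x\mapsto x_1$ maps into $(W^u_{\rm loc},F)$. After cancelling $\phi$, the identity says that $\Gamma(\bar x_1^*\omega)$ is the pull-back of the coboundary of $\omega|_F$ in the pair $(W^u_{\rm loc},F)$. Evaluating on $CH_{q+1}(R)$ gives (1).

## 4. Proofs of Theorems B and C

**Proof of Theorem B.** Put $n_q(K)=\dim\ker P(\phi^q_K)$. By (4), $\dim H^q_c(T_K;V)=n_q(K)+n_{q-1}(K)$. Let $r_q$ be the rank of $\Gamma_V$ on $H_c^q(T_A;V)$. The long exact sequence of (2) gives
$$\Delta_q(P)+\Delta_{q-1}(P)=r_q+r_{q-1}.$$
All terms vanish for $q<0$, so $\Delta_q(P)=r_q$ by induction. Theorem A gives the rank formula. The numbers $\dim\ker P(\phi)$ determine $\phi$ up to conjugacy, which completes part 1.

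It follows that $\Delta_q(P)\le\dim H^q(\mathcal F,\mathcal F\setminus\mathcal M;V)$. In part 2, $\mathcal M$ has a $d$-manifold neighbourhood $U$ in $\mathcal F$. By excision this group is dual to $H_q(U,U\setminus\mathcal M;V^*)$. By Poincaré–Alexander duality the latter is $H^{d-q}(\mathcal M;V^*\otimes o)$. Finally, the sections of a rank-one local system on a connected space have dimension at most one. ∎

**Proof of Theorem C.** If $B_0\subset Z$ is compact, then $H^*(Z,Z\setminus B_0;V)$ is a module over $H^*(B_0;\Bbbk)$: extend a class to a neighbourhood by (S2), and excise. This structure commutes with restriction to closed subspaces. Define
$$a\bullet u=\partial\tau(\Omega a\smile u).$$

For any $K$, the backward flow deformation retracts $T_K$ onto $\{\eta_K\le0\}$. The complement of $\mathbf K$ in that set is $\eta_K^{-1}(0)\times(-\infty,0]$. By (S1) and (S3), $H^*(T_K)\cong H^*(\mathbf K)$. This defines the action of $H^*(\mathbf K)$ on $H^*_c(T_K;V)$.

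Let $\epsilon_Rw$ be the restriction to $\mathcal M$ of the extension of $w$ to $T_R$. By (5), $H^*(B)\cong H^*(\mathbf A)$. Let $\tilde v\in H^*(B)$ extend $v$, and put $\epsilon_Av=\tilde v|_{\mathcal M}$.

Write $a=rj(b)$. The map $rj$ factors through restriction to $H^*(T_A,T_A\setminus\mathbf A)$, so $rj(b\smile\tilde v)=a\smile v$. Hence
$$\Omega(a\smile v)=e(b\smile\tilde v)=\Omega a\smile\epsilon_Av.$$
The maps $\tau$ and $\partial$ are right $H^*(T_R)$-linear, so Theorem A gives (3). The operators in the statement thus lie in the image of the linear map $u\mapsto(\,\cdot\,\bullet u)$ on $H^k(\mathcal M)$. This proves the bound.

For sharpness, take $V=\Bbbk$, let $A$ be a circle, and let $R$ be any nonempty finite polyhedron. Let $X=S$ be their join, and let $f$ translate each open join line, parametrized by $\mathbb R$, one unit towards $A$. Then $\mathcal F=\mathcal M=R\times A\times\mathbb T$ and $\tau$ is the identity. The maps $\Omega=\epsilon_A$ and $\epsilon_R$ are induced by the projections to $A\times\mathbb T$ and $R\times\mathbb T$. So the products $\epsilon_Av\smile\epsilon_Rw$ span $H^*(\mathcal M)$.

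By (S1) and (S3), $\ker\partial=H^*(R\times\mathbb T)$. Let $a$ generate $H^1(A)$. If $1\bullet u=a\bullet u=0$, then $u$ and $a\smile u$ both lie in $H^*(R\times\mathbb T)$, and so $u=0$. Equality therefore holds in every degree. The map $\Gamma:H^*(A)\to H^{*+1}(S,A)$ has rank one, because $A$ is null-homotopic in $S$. ∎

## 5. Proof of Theorem D

### 5.1 Part 1

*If $\theta=0$, then $\Gamma=0$.* The map $h\bmod1$ lifts to a continuous function $\ell:\mathcal M\to\mathbb R$. Extend $\ell$ to $\mathcal F$ and replace $h$ by the clock $h-\ell+\frac12$. Now $h(C)\subset\frac12+\mathbb Z$, so the compact set $E_0=\{h=0\}$ misses $\hat S$.

The closed sets $Y_k=W_S\setminus\{h<k\}$ decrease to $W_A$. By (S2), any $a\in H^q_c(W_A)$ extends to a class $b$ on some $Y_{k_0}$, supported in a compact set. On $E_k=\{h=k\}=g^kE_0$ we have $h_S\ge k+\inf_{E_0}h_S$, and this infimum is not $-\infty$. So $E_k$ misses the support of $b$ for large integers $k$. Lemma 4 gives $\Gamma a=\partial_{E_k}(b|_{E_k})=0$.

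*If no component of $S$ meets both $A$ and $R$, then $\theta=0$.* As $S$ is compact, it has a clopen partition $S=S_A\sqcup S_R$ with $A\subset S_A$ and $R\subset S_R$. For $x\in C$ put
$$k(x)=\#\{n\le0:x_n\in S_A\}-\#\{n>0:x_n\in S_R\}.$$
Extend $h$ continuously by $+\infty$ on $W_A$. By compactness, $h$ is bounded below on $\{x\in\hat S:x_0\in S_A\}$ and bounded above on $\{x\in\hat S:x_0\in S_R\}$. So both counts are locally finite sums of locally constant functions. Thus $k$ is continuous and $k\circ g=k+1$. Then $h-k$ descends to a real lift of $h\bmod1$ on $\mathcal M$, and $\theta=0$.

*Every $\vartheta\ne0$ occurs with $\Gamma\neq0$.* Represent $\vartheta$ by $\gamma:Q\to\mathbb T$, and put
$$C=\{(z,r)\in Q\times\mathbb R:\gamma(z)=r\bmod1\},\qquad f(z,r)=(z,r+1).$$
Compactify $C$ to $S$ by fixed points $R$ at $r=-\infty$ and $A$ at $r=+\infty$. Form $X$ by attaching a ray $[0,\infty)$ at $R$, on which $f(x)=2x$. Then $W_S=X$, $W_A=A$ and $(\mathcal M,\theta)=(Q,\vartheta)$.

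If $\Gamma=0$, then $1\in H^0(A)$ extends to $H_c^0(X)$, so $A$ has a compact open neighbourhood. Such a set misses the ray and therefore separates $A$ from $R$. The previous paragraph then gives $\vartheta=0$. ∎

### 5.2 Part 2: (c) ⇒ (a) ⇒ (b)

In (c) we have $W_A\cong\mathbb R^n$ and $W_R\cong\mathbb R^{n+1}$, which gives (a).

Assume (a). If $m=0$, take $\chi=0$. Otherwise $t$ acts on $CH^n(A)$ and $CH^{n+1}(R)$ by the same sign $\varepsilon$, because $\Gamma$ is $\Lambda$-linear. Put $P=t-\varepsilon$ and $V=\Lambda/(P)$. By (4), there is $a\in H^n_c(T_A;V)$ such that $\beta a$ generates $CH^n(A)$. Also by (4),
$$\iota:CH^{n+1}(R)\to H_c^{n+2}(T_R;V)$$
is an isomorphism. Define
$$\chi:H^1(\mathcal M;\mathbb Z)\to CH^{n+1}(R)\cong\mathbb Z,\qquad\chi(u)=\iota^{-1}(a\bullet u).$$

The composite $\iota\beta$ is the Bockstein of $0\to V\xrightarrow{P}\Lambda/(P^2)\to V\to0$. On $\mathbb T$, this sequence is $V$ tensored with the extension of $\mathbb Z$ by $\mathbb Z$ with monodromy $\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$. The class of that extension generates $H^1(\mathbb T;\mathbb Z)$. So $\iota\beta$ is, up to sign, cup product with $w=p^*[\mathbb T]$. Since $\epsilon_Rw=-\theta$, formula (3) gives
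$$\chi(\theta)=\pm\iota^{-1}(\Gamma_Va\smile w)=\pm\beta\,\Gamma_Va=\pm\Gamma\beta a=\pm m.$$
Changing the sign of $\chi$ if necessary, we obtain (b).

### 5.3 Part 2: (b) ⇒ (c)

**Step 1: a smooth map with zero set $Q$.** Embed $Q$ in a closed ball $\mathbb B\subset\mathbb R^n$, by the Menger–Nöbeling theorem. Taking the graph of a map $Q\to\mathbb T$ that represents $\vartheta$, regard $Q$ as a subset of $Z=\mathbb R^n\times\mathbb T$. Put $U=Z\setminus Q$. Since $n\ge3$, the homology sequence and duality give
$$H_{n-1}(U)\cong H_n(Z,U)\cong H^1(Q;\mathbb Z).$$
By naturality for $Q\subset\mathbb B\times\mathbb T$, a large sphere $\Sigma\subset\mathbb R^n\times\{0\}$ corresponds to $\pm\vartheta$. By universal coefficients, $\chi$ is evaluation of a class $c\in H^{n-1}(U;\mathbb Z)$. Thus $\langle c,\Sigma\rangle=\pm m$.

The smooth $(n+1)$-manifold $U$ has no compact component, so it has the homotopy type of a CW complex of dimension at most $n$. The space $K(\mathbb Z,n-1)$ has a model with $n$-skeleton $S^{n-1}$. Hence $c=\sigma^*[S^{n-1}]$ for some smooth $\sigma:U\to S^{n-1}$.

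Take a countable smooth partition of unity $(\nu_i)$ on $U$ with compact supports. Choose $c_i>0$ with $\|c_i\nu_i\sigma\|_{C^i}\le2^{-i}$. Then
$$s=\sum_i c_i\nu_i\sigma:Z\to\mathbb R^n$$
is smooth and vanishes exactly on $Q$. The map $s/|s|$ has degree $\pm m$ on $\Sigma$.

**Step 2: the diffeomorphism.** Let $\varphi$ be as in Example 1. The time coordinate of its flow is a diffeomorphism $\kappa:(0,1)\to\mathbb R$ with $\kappa\circ\varphi=\kappa+1$. Choose smooth functions as follows:

- $\alpha:\mathbb R\to[\frac12,2]$ equals $2$ near $0$, equals $\frac12$ near $1$, and equals $1$ where $|\kappa|\le3$;
- $\mu:\mathbb R\to[0,1]$ is supported in $(-1,1)$ and satisfies $\sum_k\mu(r+k)=1$.

On $\mathbb R^n\times\mathbb R\times\mathbb R^n$ define
$$f(\xi,x,y)=\Big(\alpha(x)\xi,\ \varphi(x),\ \alpha(x)^{-1}y+\mu(\kappa(x))\,s(\xi,\kappa(x))\Big),$$
where the last summand is $0$ for $x\notin(0,1)$. This triangular map is a $C^\infty$ diffeomorphism. The points $R=(0,0,0)$ and $A=(0,1,0)$ are hyperbolic, with unstable dimensions $n+1$ and $n$.

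Let $S$ be the union of all bounded orbits. The only bounded orbits with $x\notin(0,1)$ are $R$ and $A$. Index an orbit with $x\in(0,1)$ so that $r=\kappa(x_0)\in(-1,0]$. Then $\xi_k\to0$ as $k\to\pm\infty$. The last summand acts only at times $0$ and $1$, and
$$y_2=y_0+s(\xi_0,r).$$
The orbit is bounded in the past exactly when $y_0=0$, and in the future exactly when $y_2=0$. So it is bounded exactly when $y_0=0$ and $(\xi_0,r)\in Q$.

These orbits converge uniformly to $R$ in the past and to $A$ in the future. Hence $S$ is compact, and it is isolated because it contains every bounded orbit. The pair $(A,R)$ is an attractor–repeller decomposition of $S$. The set $C$ is equivariantly homeomorphic to
$$\{(\xi,r)\in\mathbb R^n\times\mathbb R:(\xi,r\bmod1)\in Q\},\qquad g(\xi,r)=(\xi,r+1).$$
Thus $(\mathcal M,\theta)\cong(Q,\vartheta)$.

**Step 3: computing $\Gamma$.** Identify each orbit with its point at time $0$. The coordinates $\xi,x,y$ are then continuous on $W_S$, and $y:W_A\to\mathbb R^n$ is a homeomorphism. So is
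$$(\xi,x):W_R\to\mathbb R^n\times(-\infty,1).$$
Indeed, this map is equivariant and is a homeomorphism near $R$, and the iterates of such neighbourhoods exhaust both spaces.

Let $\kappa(x_*)=1$. Apply Lemma 4 to $W_A\subset W_S$ with $Y=\{x\ge x_*\}$ and $D=\{x\le x_*\}$. Then $E\cong\mathbb R^n$, and $\partial_E:H^n_c(E)\to H_c^{n+1}(W_R)$ is an isomorphism.

On $Y$, the function $y$ vanishes exactly on the compact set $Y\cap S$. So it pulls a generator of $H^n(\mathbb R^n,\mathbb R^n\setminus0)$ back to a class $b\in H^n_c(Y)$, and $b|_{W_A}$ generates $CH^n(A)$. On $E$ we have $y=s(\xi,0)$, because $\mu(0)=1$. By Step 1, $b|_E$ is $\pm m$ times a generator. Therefore
$$\Gamma(b|_{W_A})=\partial_E(b|_E)=\pm m.\qquad∎$$
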